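\documentclass[aps,pra,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\nA}{\bar n_{\rm A}}
\newcommand{\nB}{\bar n_{\rm B}}
\newcommand{\nE}{\bar n_{\rm E}}
\newcommand{\SA}{\mathcal S_{\rm A}}
\newcommand{\SB}{\mathcal S_{\rm B}}

\begin{document}

\title{CV-QKD with noisy coherent states and on/off displacement receivers under general attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two displaced thermal states and a displacement receiver suffice for continuous-variable quantum key distribution (CV-QKD). The known key rates for this scheme are asymptotic, assume an entangling-cloner attack, and rely on photon-number resolution for parameter estimation. We show that the same rates can be reached with composable security against general attacks, using one inefficient on/off detector with dark counts. A vanishing fraction of the $N$ rounds uses test amplitudes and displacements from grids of $O(\log^3N)$ points, and the finite-size gap closes as an explicit power of $N$. The extra test states are necessary: without them, a Gaussian attack that leaves Bob's states unchanged makes the reverse-reconciliation rate negative at high loss for any nonzero preparation noise. We also raise the reverse-reconciliation rate by taking the key from a random sign of Bob's displacement. The gain is strict whenever there is thermal noise. For coherent states and no dark counts, the new rate stays proportional to the transmittance at excess noise $0.08$, whereas the original rate becomes negative at finite distance for every positive excess noise.
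\end{abstract}

\maketitle

\section{Introduction}

The key rate of continuous-variable quantum key distribution (CV-QKD) with a small alphabet is usually computed in one of two ways. The first assumes a thermal-loss channel, so that Eve's attack is the entangling cloner~\cite{Papanastasiou,Staffieri}. The second minimizes the rate over all channels compatible with the statistics of the signal states~\cite{Zhao,Lin}. It has been extended to trusted source noise under collective attacks~\cite{Wu} and, for coherent states with coherent detection, to finite keys under general attacks~\cite{Matsuura21,Matsuura23,Navarro,Kamin}. The second approach needs no channel model, but in general it gives a lower rate.

Melo, Lacerda, Mora Rodr\'iguez and Tacla~\cite{Melo} recently applied the first approach to two displaced thermal states measured by a displacement and a photon detector. They found asymptotic rates for direct and reverse reconciliation and estimated the channel with photon-number-resolving detection. They left security for arbitrary channels open. The closest general-attack result for such a receiver is Koashi's asymptotic proof~\cite{Koashi} for Bennett's two-state protocol~\cite{Bennett}, which assumes pure signals and attributes the detector imperfections to Eve.

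Our main result is that the full entangling-cloner rates of Ref.~\cite{Melo} are achievable against general attacks, with finite keys, on/off detection and no photon-number cutoff assumption. This holds for any preparation noise, nonzero efficiency and dark-count rate. It also holds for a Bennett-type key map, whose rate we show to exceed the reverse-reconciliation rate of Ref.~\cite{Melo} whenever there is thermal noise. The cost is a vanishing fraction of test rounds with additional amplitudes. If Alice is limited to her two signal states, we attain the best rate those states can certify, and we show that it can be negative where Ref.~\cite{Melo} reports a key.

Several ingredients are known. Decoy states were used to remove a channel assumption in CV-QKD in Ref.~\cite{Leverrier}, and tomography is known to raise qubit key rates~\cite{Watanabe}. Coherent probes determine a channel~\cite{Lobino}, and displaced photodetection determines a state~\cite{Wallentowitz}. Coherent-probe tomography was recently used in a QKD analysis in the limit of ideal tomography~\cite{SNS}. Our finite-size argument follows the weighted R\'enyi entropy method of Van Himbeeck and Brown, developed in Refs.~\cite{Fawzi,Arqand}. The new step is a quantitative entropy bound that holds for every channel, involves finitely many no-click probabilities of noisy probes, and is asymptotically tight at the thermal-loss channel.

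Section~\ref{sec:protocol} defines the protocol, and Sec.~\ref{sec:security} gives its key length. Section~\ref{sec:receiver} compares the key maps. Section~\ref{sec:estimation} constructs the test and treats the two-state restriction. Section~\ref{sec:performance} states the main result, and Sec.~\ref{sec:conclusion} concludes. The longer derivations are in the appendices.

\section{Description of the protocol}\label{sec:protocol}

Let $D(v)$ be the displacement operator and $\rho(v,\bar n)$ the thermal state with $\bar n$ mean photons, displaced by $v\in\mathbb C$. We write $\log$ for the binary logarithm and $h$ for the binary entropy. The protocol has $N$ rounds, amplitudes $\alpha,\beta>0$, a test probability $p_t$, and finite test sets $\SA,\SB\subset\mathbb C$.

\textbf{(i) State preparation:} With probability $1-p_t$, Alice draws a uniform sign $a=\pm1$ and sends $\rho(a\alpha,\nA)$. Otherwise she tests, sending $\rho(v,\nA)$ with $v$ uniform in $\SA$. Test states carry the same thermal noise as signals.

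\textbf{(ii) Measurement:} Bob displaces by $w$ and uses an on/off detector with efficiency $\gamma\in(0,1]$ and mean dark count $\nu\ge0$. The no-click operator is
\begin{equation}\label{eq:off}
\Pi_{\rm off}(w)=e^{-\nu}D^\dagger(w)(1-\gamma)^{\hat n}D(w)=\frac{e^{-\nu}}{\gamma}\,\rho\Big(-w,\frac{1-\gamma}{\gamma}\Big),
\end{equation}
and $\Pi_{\rm on}=1-\Pi_{\rm off}$. Independently of Alice, he tests with probability $p_t$, drawing $w$ uniformly from $\SB$. Otherwise he sets $w=s\beta$, with the sign $s$ specified in step (iv). His outcome is $b\in\{\rm on,off\}$.

\textbf{(iii) Parameter estimation:} After all measurements, the parties disclose every round in which either of them tested. Real weights $f_0$ and $f(v,w)$ and a threshold $J_{\rm acc}$ are fixed in advance. Round $i$ has score $u_i=|\SA||\SB|f(v_i,w_i)/p_t^2$ if both parties tested and there was no click, and $u_i=0$ otherwise. They abort unless
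\begin{equation}\label{eq:accept}
f_0+\frac1N\sum_iu_i\ge J_{\rm acc}.
\end{equation}

\textbf{(iv) Key map:} A round is undisclosed with probability $p_k=(1-p_t)^2$. It then yields a raw key bit $Z$, a variable $Z'$ held by the other party, and a public variable $C$. We consider three maps.
\begin{itemize}
\item Direct (D): $s=1$, $Z=a$, $Z'=b$, and $C$ is empty.
\item Reverse (R): $s=1$, $Z=b$, $Z'=a$, and $C$ is empty.
\item Sign (S): $s$ is uniform and private, $Z=s$, $Z'=a$, and $C=b$.
\end{itemize}
Maps D and R are those of Ref.~\cite{Melo}. Map S is Bennett's rule~\cite{Bennett,Koashi}, with arbitrary $\beta$ and with the no-click rounds kept.

\textbf{(v) Error correction and privacy amplification:} The holder of $Z$ sends a syndrome and a two-universal hash of $\lceil\log(1/\epsilon_c)\rceil$ bits. The other party announces whether verification succeeded. These messages total $\ell_{\rm EC}$ bits. On success, both parties hash to $\ell$ bits with a public random affine map.

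\section{Security analysis}\label{sec:security}

As in Ref.~\cite{Melo}, the source and receiver are trusted single-mode devices with a common phase reference. Eve may apply any joint operation to all $N$ pulses and keep a system of any dimension.

\subsection{Asymptotic secret key rate}

Let $x_{\rm A}=\nA/(1+\nA)$. We purify the signal ensemble as
\begin{equation}\label{eq:source}
\ket\Phi=\sqrt{\frac{1-x_{\rm A}}2}\sum_{a=\pm1}\sum_{j\ge0}x_{\rm A}^{j/2}\,\ket{a,j}_{\rm A}\otimes D(a\alpha)\ket j ,
\end{equation}
where register A stays with Alice. A single-mode channel $\Lambda$ produces $\rho_\Lambda=({\rm id}\otimes\Lambda)(\ket\Phi\bra\Phi)$ on AB. Define
\begin{equation}
H_\Lambda=H(Z|CE),\qquad P_\Lambda(v,w)=\Tr\big[\Pi_{\rm off}(w)\,\Lambda(\rho(v,\nA))\big],
\end{equation}
where $E$ purifies $\rho_\Lambda$.

The honest link $\Lambda_0$ is the thermal-loss channel with transmittance $\eta\in(0,1)$ and $\nE$ environment photons. Its excess noise is $\xi=2(1-\eta)\nE/\eta$, and Bob receives $\nB=\eta\nA+\eta\xi/2$ thermal photons. With reconciliation efficiency $\mu_{\rm rec}\le1$, the Devetak--Winter rate~\cite{DW} of $\Lambda_0$ is
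\begin{equation}\label{eq:rate}
R=\mu_{\rm rec}I(Z;Z'|C)-\chi(Z;E|C)=H_{\Lambda_0}-\big[H(Z|C)-\mu_{\rm rec}I(Z;Z'|C)\big].
\end{equation}
We denote it by $R_{\rm D}$, $R_{\rm R}$ or $R_{\rm S}$ according to the key map. The entangling cloner is a Stinespring dilation of $\Lambda_0$, so $R_{\rm D}$ and $R_{\rm R}$ are exactly the rates of Ref.~\cite{Melo}.

\subsection{General attacks}

We call the weights \emph{sound} if
\begin{equation}\label{eq:sound}
H_\Lambda\ge J_\Lambda:=f_0+\sum_{v,w}f(v,w)P_\Lambda(v,w)\quad\text{for every channel }\Lambda .
\end{equation}
Their size is measured by $\Gamma=|\SA||\SB|\max|f(v,w)|$.

\textbf{Result 1 (key length).} \emph{Suppose that the weights are sound and $Np_t^2\ge2\log(1/\epsilon_s)$. The protocol is $\epsilon_c$-correct and $\epsilon_s$-secret against general attacks if}
\begin{equation}\label{eq:length}
\ell\le p_kNJ_{\rm acc}-\ell_{\rm EC}-2\sqrt{N\,(8+\Gamma^2/p_t^2)\log(1/\epsilon_s)} .
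\end{equation}

Secrecy has its composable meaning: the trace distance from an ideal key, weighted by the probability of not aborting, is at most $\epsilon_s$. The proof is in Appendix~\ref{app:finite}. The model $\Lambda_0$ will only guide the choice of weights. If it is wrong, the protocol may abort, but it remains secure.

\section{Displacement receiver strategies}\label{sec:receiver}

Under map R, Eve learns about $b$ in part because her modes are correlated with Bob's thermal photons. Map S makes $b$ public, and this part of her information no longer costs key.

\textbf{Result 2 (gain of the sign map).} \emph{For the same physical parameters,}
\begin{equation}\label{eq:gain}
R_{\rm S}=R_{\rm R}+\chi(b;E),
\end{equation}
\emph{where $\chi(b;E)$ is evaluated with $s$ uniform and unknown to Eve. The gain is strictly positive unless $\nA=\nE=0$.}

\emph{Proof.} Flipping $a$ and applying the parity operator to all modes leaves the entangling-cloner state invariant and exchanges $\beta$ with $-\beta$. Hence $I(a;b|s)$ and $\chi(b;E|s)$ are the two quantities that enter $R_{\rm R}$, and $I(a;b)=0$ when $s$ is hidden. Since $s$ is independent of $(a,E)$, the chain rule gives
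\begin{equation}
I(a;s|b)=I(a;b|s),\qquad\chi(s;E|b)=\chi(b;E|s)-\chi(b;E).
\end{equation}
This is Eq.~\eqref{eq:gain}.

The joint Wigner function factorizes into an $x$ part and a centered Gaussian $p$ part. The Weyl symbol of $\Pi_{\rm off}(\pm\beta)$ also factorizes, with $p$ part $e^{-cp_{\rm B}^2}$ for some $c>0$. If Eve measures a $p$ quadrature correlated with $p_{\rm B}$, the no-click probability therefore depends on her outcome, and $\chi(b;E)>0$. Her beam-splitter output has such a correlation if $\nA\ne\nE$, and her other mode has one if $\nE>0$. $\square$

The gain matters most at high loss. Take $\nA=\nu=0$, $\mu_{\rm rec}=1$ and the Kennedy displacement $\beta=\sqrt\eta\,\alpha$, with $\alpha$ and $\xi$ fixed. Put
\begin{equation}
m=\frac\xi2,\quad Q=\frac m{4\alpha^2+2m},\quad o=e^{-2\alpha^2},\quad t_\pm=\frac{1\pm o(1-4Q)}2,\quad d_0=\frac{(1-o^2)Q(1-2Q)}4 .
\end{equation}
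Let $\Sigma(t,d)$ be the sum of $-y\log y$ over the two roots of $y^2-ty+d$. Appendix~\ref{app:loss} shows that
\begin{equation}\label{eq:limit}
\lim_{\eta\to0}\frac{R_{\rm S}}{\gamma\eta}=(2\alpha^2+m)\Big[1-h(Q)+\Sigma\big(1,Q(1-Q)-Q^2o^2\big)-\Sigma(t_+,d_0)-\Sigma(t_-,d_0)\Big].
\end{equation}

\section{Parameter estimation}\label{sec:estimation}

We now construct sound weights with $J_{\Lambda_0}$ close to $H_{\Lambda_0}$. By Eq.~\eqref{eq:off}, both Alice's probes and Bob's no-click operators are displaced thermal states up to a factor, so one approximation lemma serves both sides. The large parameter $L$ sets the accuracy $e^{-L}$. Implied constants do not depend on $L$ or $\Lambda$.

\textbf{Lemma 1.} \emph{Fix $\bar n,r\ge0$, $x\in[0,1)$ and $v_1,v_2\in\mathbb C$. Set $V=(1+x)/(1-x)$ and $\vartheta=(2\bar n+1)V(1+r)-1$. Consider the operators}
\begin{equation}
X=\varpi\,D(v_1)\ket j\bra kD^\dagger(v_2),\qquad j,k=O(L),\quad0\le\varpi\le1,\quad\varpi=O\big(e^{rL}x^{(j+k)/2}\big).
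\end{equation}
\emph{There is a square grid $\mathcal S$ of $O(L^3)$ points of modulus $O(L)$ such that each $X$ has coefficients $c_v$ with}
\begin{equation}
\Big\|X-\sum_{v\in\mathcal S}c_v\,\rho(v,\bar n)\Big\|_1\le e^{-L+O(\sqrt L)},\qquad|c_v|\le e^{\vartheta L+O(\sqrt L)}.
\end{equation}

The second ingredient is a linear lower bound on the entropy. Let $x_{\rm B}=\nB/(1+\nB)$.

\textbf{Lemma 2.} \emph{Fix a key map and $y\in(x_{\rm B},1)$. There is a Hermitian operator $W$ on {\rm AB} such that}
\begin{equation}\label{eq:tangent}
H_\Lambda\ge\Tr W\rho_\Lambda\ \text{ for every }\Lambda,\qquad\Tr W\rho_{\Lambda_0}\ge H_{\Lambda_0}-O(Le^{-L}).
\end{equation}
\emph{It is a combination, with coefficients $O(L)$, of $O(L^4)$ operators $\ket{a,j}\bra{a',j'}\otimes D(w_1)\ket l\bra{l'}D^\dagger(w_2)$. Here $w_1,w_2\in\{0,\pm\beta\}$, $j,j'=O(L)$ and $l,l'\le L/\ln(1/y)+O(1)$.}

Both lemmas are proved constructively in Appendix~\ref{app:estimation}. Define
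\begin{equation}\label{eq:theta}
\theta=4\nA(\nA+1)+\Big(\frac2\gamma-1\Big)\inf_{0<x<1}\frac{1+x}{1-x}\Big(1+\frac{\ln x}{\ln x_{\rm B}}\Big)-1,
\end{equation}
where $\ln x/\ln x_{\rm B}=0$ if $\nB=0$.

\textbf{Result 3 (tight on/off test).} \emph{For each key map and each $\theta'>\theta$, there are sound weights on grids of $O(L^3)$ points with}
\begin{equation}
J_{\Lambda_0}\ge H_{\Lambda_0}-e^{-L+O(\sqrt L)},\qquad\Gamma\le e^{\theta'L+O(\sqrt L)}.
\end{equation}

\emph{Proof.} By Eq.~\eqref{eq:source}, each operator in Lemma 2 has expectation $\Tr[Y\Lambda(X)]$, where
\begin{equation}
X=\tfrac12(1-x_{\rm A})x_{\rm A}^{(j+j')/2}D(a'\alpha)\ket{j'}\bra jD^\dagger(a\alpha),\qquad Y=D(w_1)\ket l\bra{l'}D^\dagger(w_2).
\end{equation}
Apply Lemma 1 to $X$ with $\bar n=\nA$, $x=x_{\rm A}$ and $r=0$. This gives a combination $\tilde X$ of test states, with $\vartheta=4\nA(\nA+1)$. Apply it to $Y$ with $\bar n=(1-\gamma)/\gamma$, any $x\in(0,1)$ and $r=\ln x/\ln y$. This gives a combination $\tilde Y$ of no-click operators. We can choose $x$ and $y$ so that the two exponents sum to at most $\theta'$.

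Channels contract the trace norm, so for every $\Lambda$
\begin{equation}
\big|\Tr Y\Lambda(X)-\Tr\tilde Y\Lambda(\tilde X)\big|\le\|X-\tilde X\|_1+\|\tilde X\|_1\|Y-\tilde Y\|_1\le e^{-L+O(\sqrt L)}.
\end{equation}
Summing over the terms of $W$ and taking real parts gives weights with $|\Tr W\rho_\Lambda-\sum fP_\Lambda|\le\delta$ for every $\Lambda$, where $\delta=e^{-L+O(\sqrt L)}$. Set $f_0=-\delta$ and use Eq.~\eqref{eq:tangent}. $\square$

\subsection{Effect of restricting Alice to two states}\label{sec:two}

Suppose that $\SA=\{\pm\alpha\}$. No receiver can then distinguish $\Lambda_0$ from a channel with the same outputs on $\rho(\pm\alpha,\nA)$. Let $H^{(2)}$ be the infimum of $H_\Lambda$ over these channels, and let $R^{(2)}$ be Eq.~\eqref{eq:rate} with $H^{(2)}$ in place of $H_{\Lambda_0}$. This is the largest Devetak--Winter rate that the two states can certify.

\textbf{Result 4 (two states).}
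\begin{enumerate}
\item[(a)] \emph{For each key map, there are sound weights with $\SA=\{\pm\alpha\}$ and finite $\SB$ for which $J_{\Lambda_0}$ is arbitrarily close to $H^{(2)}$.}
\item[(b)] \emph{Fix $\alpha$ and $(\nA,\xi)\ne(0,0)$. There is $\eta_0>0$ such that $R^{(2)}_{\rm R}<0$ for all $\eta<\eta_0$ and all $\beta,\gamma,\nu$. If $\xi>0$, the same holds for $R_{\rm R}$ itself.}
\item[(c)] \emph{$R^{(2)}_{\rm R}<0$ whenever $\xi=0$, $0.15\le\nA\le0.2$, $\eta\le0.01$, $\alpha\le1$, $\gamma=0.85$ and $0.7\le\beta\le0.8$.}
\end{enumerate}

The proof is in Appendix~\ref{app:two}. Part (c) covers the minimum-error receiver of Ref.~\cite{Melo} from $100$~km onward, where $\beta\approx(2\gamma)^{-1/2}\approx0.77$. That work reports pure-loss keys out to about $210$~km for $\nA$ up to $0.2$. Those rates rest on its channel assumption, and additional probes are needed to keep them once the assumption is dropped.

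\section{Performance analysis and discussion}\label{sec:performance}

We take $\ell_{\rm EC}=p_kN[H(Z|C)-\mu_{\rm rec}I(Z;Z'|C)]+O(\sqrt N)$. Slepian--Wolf coding attains this with $\mu_{\rm rec}=1$ at any fixed failure probability.

\textbf{Result 5 (main result).} \emph{Fix the physical parameters, $\epsilon_s,\epsilon_c,\epsilon_{\rm ab}\in(0,1)$, and a key map with $R>0$. Let $0<\tau<1/(4+2\theta)$, with $\theta$ given by Eq.~\eqref{eq:theta}. For large $N$, the protocol with suitable test grids of $O(\log^3N)$ points is $\epsilon_c$-correct and $\epsilon_s$-secret against general attacks, aborts on $\Lambda_0$ with probability at most $\epsilon_{\rm ab}$, and has}
\begin{equation}
\ell/N\ge R-O(N^{-\tau}).
\end{equation}
\emph{If Alice is restricted to $\SA=\{\pm\alpha\}$, every rate below $R^{(2)}$ is achievable with the same security and abort probability.}

\emph{Proof.} Choose $\theta'>\theta$ with $\tau<1/(4+2\theta')$. Use Result 3 with $L=\ln N/(4+2\theta')$, and take $p_t=e^{-L}$. On $\Lambda_0$, the left side of Eq.~\eqref{eq:accept} has mean $J_{\Lambda_0}$ and variance at most $\Gamma^2/(Np_t^2)$. Set
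\begin{equation}
J_{\rm acc}=J_{\Lambda_0}-\frac\Gamma{p_t}\sqrt{\frac2{N\epsilon_{\rm ab}}}.
\end{equation}
By Chebyshev's inequality, the test fails with probability at most $\epsilon_{\rm ab}/2$. We allot the other half to error correction. Since $Np_t^2\to\infty$ and $\Gamma/(p_t\sqrt N)\le e^{-L+O(\sqrt L)}$, Result 1 allows $\ell/N\ge R-e^{-L+O(\sqrt L)}$. For the last claim, use fixed weights from Result 4(a) and $p_t=N^{-1/4}$. $\square$

No test can certify a larger Devetak--Winter rate for these key maps, because the entangling cloner is an allowed attack. For ideal devices on a pure-loss link, $\theta=0$. For the parameters $\nA=0.05$, $\nE=10^{-4}$, $\gamma=0.85$ and $\eta=0.01$ of Ref.~\cite{Melo}, taking $x=0.05$ in Eq.~\eqref{eq:theta} gives $\theta<1.31$, so $\tau=0.15$ is allowed.

Table~\ref{tab} compares the high-loss rates. At $\xi=0.02$, map S gives more than three times the rate of Koashi's two-state analysis at the same amplitude. At $\xi=0.08$ it is the only one of the three that gives a key.

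\begin{table}[h]
\caption{Asymptotic key per pulse as $\eta\to0$, for $\alpha=1/2$, $\nA=\nu=0$ and $\gamma=\mu_{\rm rec}=1$. The numbers are direct evaluations of Eqs.~\eqref{eq:limit} and~\eqref{eq:koashi}. The column for map R is Result 4(b).}\label{tab}
\begin{tabular}{cccc}
\hline
$\xi$ & Map R~\cite{Melo} & Koashi~\cite{Koashi} & Map S with Result 5\\
 & (entangling cloner) & (general attacks) & (general attacks)\\
\hline
$0.02$ & no key & $\le0.029\,\eta$ & $0.099\,\eta$\\
$0.08$ & no key & no key & $0.013\,\eta$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and perspectives}\label{sec:conclusion}

CV-QKD with noisy coherent states and a displacement receiver needs neither a channel model nor photon-number resolution. Rare test rounds certify the full entangling-cloner rate against general attacks, and the two signal states alone cannot do so in general. Taking the key from the sign of the displacement raises the reverse-reconciliation rate further.

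We have not optimized the constants in Result 3, and we make no claim about practical block lengths. Result 1 accepts any sound weights, so smaller test sets can be sought without a new security proof. The linear scaling in Eq.~\eqref{eq:limit} was derived without dark counts and is not claimed for fixed $\nu>0$. Calibration errors and multimode detector response lie outside the device model and remain to be treated.

\appendix

\section{Finite-size key length}\label{app:finite}

Correctness follows from the verification hash. For secrecy, let $1<q\le4/3$, $\lambda=(q-1)/q\le1/4$ and $\lambda'=\lambda\ln2$. Let $H_q$ be the optimized sandwiched conditional R\'enyi entropy. For an unnormalized classical-quantum state $\sigma$, put $\mathcal N(\sigma)=\Tr\sigma\cdot2^{-\lambda H_q(Z|E)}$, with the entropy evaluated on $\sigma/\Tr\sigma$. We use four finite-dimensional facts.
\begin{enumerate}
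\item[(F1)] Random affine hashing to $\ell$ bits leaves trace distance at most $2^{\lambda(\ell-H_q(Z|E))}$ from an ideal key~\cite{Dupuis}.
\item[(F2)] Conditioning on $k$ further classical bits lowers $H_q$ by at most $k$~\cite{Tomamichel}.
\item[(F3)] For a bit $Z$ and $1<q<1+1/\log5$, $H_q(Z|E)\ge H(Z|E)-(q-1)\log^25$~\cite[Lemma B.9]{DFR}.
\item[(F4)] For completely positive maps $\mathcal M$, the quantity $\sup_{E,\rho}\mathcal N((\mathcal M\otimes{\rm id}_E)(\rho))$, with $\rho$ a state, is multiplicative under tensor products~\cite{DJKR,Fawzi}.
\end{enumerate}

\emph{Reduction to finite dimension.} Purify the whole source, including the test settings, as in Eq.~\eqref{eq:source}. Truncate the sum to $j<d$ and renormalize, and call Alice's marginal $\omega$. Before Bob's receiver, insert the channel that projects onto the first $d$ Fock states and replaces the rest by vacuum. The parties' systems are now finite dimensional. Giving Eve their finite-dimensional purification can only help her. For fixed $N$ and a fixed attack, the output state converges in trace norm to the actual one as $d\to\infty$. It therefore suffices to bound the secrecy error of the truncated protocol in this limit.

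Call a truncated single-round state \emph{feasible} if Alice's marginal is $\omega$. Every feasible state comes from a channel acting on the truncated source, and this channel extends to the whole mode. The conditional entropy of a bit is uniformly continuous, independently of the conditioning system~\cite{Winter}. Hence Eq.~\eqref{eq:sound} holds for all feasible states up to an error $\delta_d>0$, with $\delta_d\to0$.

\emph{One round.} Let $M_{zc}$ be the key-round POVM on AB, and let $M_c=\sum_zM_{zc}$. With $E$ purifying $\rho$, the function $g_c(\rho)=\Tr(M_c\rho)H(Z|E,C=c)$ is continuous, convex and positively homogeneous [see Eq.~\eqref{eq:relative}]. It is thus the supremum of its linear minorants $\Tr W_c\rho$. The feasible set is compact and convex, so the minimax theorem gives minorants with
\begin{equation}\label{eq:minimax}
\sum_c\Tr W_c\rho_{\rm key}\ge J-2\delta_d
\end{equation}
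for all feasible states. Here $\rho_{\rm key}$ is the state conditioned on a key round, and $J=f_0+\mathbb Eu$.

Let $\mathcal M_c(\rho)=\sum_z\Tr(M_{zc}\rho)\ket z\bra z$. Since $0\le H_q\le1$ and $q-1\le4\lambda/3$, (F3) gives
\begin{equation}
2^{-\lambda H_q}\le1-\lambda'H_q+\lambda'^2/2\le1-\lambda'(H-8\lambda).
\end{equation}
Therefore, for every state $\rho$ and every extension of it to $E$,
\begin{equation}
\mathcal N\big((\mathcal M_c\otimes{\rm id})(\rho)\big)\le\Tr G_c\rho,\qquad G_c=(1+8\lambda\lambda')M_c-\lambda'W_c .
\end{equation}
In particular $G_c\ge0$. Apply (F4) to the maps $\mathcal M_c(G_c^{-1/2}\cdot G_c^{-1/2})$, adding a vanishing multiple of the identity to any singular $G_c$. For every joint state of several key rounds and $E$, this gives
\begin{equation}\label{eq:tensor}
\mathcal N\Big(\big(\textstyle\bigotimes_i\mathcal M_{c_i}\otimes{\rm id}\big)(\rho)\Big)\le\Tr\Big[\rho\,\bigotimes_iG_{c_i}\Big].
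\end{equation}

Define a single-round operator $O\ge0$ as the sum of two parts. The first is the POVM element for ``key round'' multiplied by $\sum_cG_c$. The second is the sum of the POVM elements of all disclosed events, each multiplied by $2^{\lambda p_ku}$. We have $|u|\le\Gamma/p_t^2$ and $\mathbb Eu^2\le\Gamma^2/p_t^2$. Assume $\lambda\Gamma\le p_t^2$ and put $\Upsilon=8+\Gamma^2/p_t^2$. Using $e^y\le1+y+y^2$ for $|y|\le1$ and Eq.~\eqref{eq:minimax}, we find for every feasible $\rho$
\begin{align}
\Tr O\rho&=\mathbb E\,2^{\lambda p_ku}-\lambda'p_k\Big(\sum_c\Tr W_c\rho_{\rm key}-8\lambda\Big)\nonumber\\
&\le1+\lambda'(2\delta_d-p_kf_0+\lambda\Upsilon)\le2^{\lambda(2\delta_d-p_kf_0+\lambda\Upsilon)}=:\mathcal V .
\end{align}

\emph{All rounds.} By semidefinite duality, the maximum of $\Tr O\rho$ over feasible states equals $\inf\{\Tr\omega Y:Y\otimes1\ge O\}$. Since $O\ge0$, each such $Y$ satisfies $(Y\otimes1)^{\otimes N}\ge O^{\otimes N}$. Every attack leaves Alice's marginal equal to $\omega^{\otimes N}$, so the $N$-round state obeys $\Tr O^{\otimes N}\rho_N\le\mathcal V^N$.

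Let $T$ list the disclosed rounds with their data, together with the values of $C$. Let $\sigma_T$ be the corresponding unnormalized state of the raw key and $E$. By (F1) and (F2), the secrecy error is at most $2^{\lambda(\ell+\ell_{\rm EC})}\sum_T\mathcal N(\sigma_T)$, summed over those $T$ that satisfy Eq.~\eqref{eq:accept}. For these $T$, the factor $2^{\lambda p_k[\sum_iu_i-N(J_{\rm acc}-f_0)]}$ is at least one. Insert it, apply Eq.~\eqref{eq:tensor}, and extend the sum to all $T$. The error is then at most
\begin{equation}
2^{\lambda[\ell+\ell_{\rm EC}-p_kN(J_{\rm acc}-f_0)]}\Tr O^{\otimes N}\rho_N\le2^{\lambda[\ell+\ell_{\rm EC}-p_kNJ_{\rm acc}+N\lambda\Upsilon+2N\delta_d]}.
\end{equation}
Let $d\to\infty$ and choose $\lambda=\sqrt{\log(1/\epsilon_s)/(N\Upsilon)}$. The hypothesis on $Np_t^2$ ensures $\lambda\le1/4$ and $\lambda\Gamma\le p_t^2$. Equation~\eqref{eq:length} makes the error at most $\epsilon_s$.

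\section{High-loss limit of the sign map}\label{app:loss}

Let $\ket\Psi$ be the pure state after the entangling cloner, and let $\hat b$ annihilate Bob's mode. His $P$ function is a mixture of Gaussians with means $\pm\sqrt\eta\,\alpha$ and variance $\eta m$. By symmetry, $s$ is uniform given $b$.

\emph{No click.} With $t=\sqrt{1-\gamma}$, acting on coherent states verifies the identity
\begin{equation}
D(-ts\beta)\,t^{\hat n}D(s\beta)=e^{-\gamma\beta^2/2}\,t^{\hat n}e^{-s\gamma\beta\hat b}.
\end{equation}
Eve's two conditional states thus have purifications proportional to $t^{\hat n}e^{-s\gamma\beta\hat b}\ket\Psi$. These vectors have norms tending to one, and their distance is at most $2\|\sinh(\gamma\beta\hat b)\Psi\|=O(\eta)$. Hence $\chi(s;E|{\rm off})\le h(O(\eta^2))$. Also $I(a;s|{\rm off})=O(\eta^2)$, because all no-click probabilities are $1-O(\eta)$. These rounds do not contribute to the limit.

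\emph{Click.} We have $0\le\gamma\hat n-[1-(1-\gamma)^{\hat n}]\le\gamma^2\hat n(\hat n-1)/2$. Up to $O(\eta^2)$ in trace norm, Eve's unnormalized state is therefore the marginal of $\sqrt\gamma(\hat b+s\beta)\ket\Psi$. In terms of the beam-splitter inputs, $\hat b=\sqrt\eta\,\hat a+\sqrt{1-\eta}\,\hat e_1$. The second term maps Eve's two-mode squeezed vacuum to $\sqrt{\eta m}\,\ket{0,1}+O(\eta)$. As $\eta\to0$, the beam splitter transfers Alice's mode to Eve. The click probability is thus $\gamma\eta(2\alpha^2+m)+O(\eta^2)$, the error rate tends to $Q$, and Eve's state given $s$ tends to
\begin{equation}
\frac1{4\alpha^2+2m}\sum_{a=\pm1}\ket{a\alpha}\bra{a\alpha}\otimes\ket{\phi_{as}}\bra{\phi_{as}},\qquad\ket{\phi_{as}}=(a+s)\alpha\ket0+\sqrt m\ket1 .
\end{equation}
The Gram matrix of its two terms has diagonal $(1-Q,Q)$ and off-diagonal entry $Qo$. The average over $s$ splits by total parity into the two blocks
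\begin{equation}
\begin{pmatrix}\lambda_\pm(1-2Q)&\sqrt{d_0}\\\sqrt{d_0}&2Q\lambda_\mp\end{pmatrix},\qquad\lambda_\pm=\frac{1\pm o}2,
\end{equation}
with traces $t_\pm$ and determinant $d_0$. This proves Eq.~\eqref{eq:limit}.

\emph{Comparison with Ref.~\cite{Koashi}.} Take $\gamma=1$. In the notation of that work, set $m_0=m_1=0$ and $n_\pm\delta_\pm=N\eta y_\pm$. As $\eta\to0$, its constraints become $y_++y_-=\alpha^2+m$ and $\sqrt{\lambda_+y_+}+\sqrt{\lambda_-y_-}\ge\alpha$. They are satisfied by $\sqrt{y_\pm}=\alpha\sqrt{\lambda_\pm}\mp\sqrt{m\lambda_\mp}$. For the parameters of Table~\ref{tab}, its limiting rate is therefore at most the positive part of
\begin{equation}\label{eq:koashi}
\eta(2\alpha^2+m)\Big[1-h(Q)-h\Big(\frac{\alpha^2\lambda_-+y_-}{2\alpha^2+m}\Big)\Big].
\end{equation}

\section{Parameter estimation}\label{app:estimation}

\subsection{Proof of Lemma 1}

Write $\chi_X(\zeta)=\Tr XD(\zeta)$, with $\zeta=\zeta_1+i\zeta_2$. The characteristic function of $\rho(v,\bar n)$ is $e^{-(\bar n+1/2)|\zeta|^2}e^{\zeta v^*-\zeta^*v}$. We therefore approximate $F(\zeta)=e^{(\bar n+1/2)|\zeta|^2}\chi_X(\zeta)$ by a finite Fourier series.

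\emph{Two bounds on $F$.} Normal ordering gives
\begin{equation}
x^{\hat n/2}D(\zeta)x^{\hat n/2}(-1)^{\hat n}=e^{-|\zeta|^2/2V}D(\zeta')(-x)^{\hat n}D^\dagger(\zeta'),\qquad\zeta'=\frac{\sqrt x\,\zeta}{1+x}.
\end{equation}
This operator has norm $e^{-|\zeta|^2/2V}$, so
\begin{equation}\label{eq:decay}
|\chi_X(\zeta)|=O\big(e^{rL-|\zeta+v_1-v_2|^2/2V}\big).
\end{equation}
Put $\Omega^2=2V(1+r)L$, so that $(\bar n+\frac12)\Omega^2=(\vartheta+1)L$. Since $\bar n+\frac12\ge1/2V$, we get $|F|\le e^{\vartheta L+O(\sqrt L)}$ on the disc $|\zeta|\le\Omega+2$.

We can also write
\begin{equation}
F=\varpi\,e^{\bar n(\zeta_1^2+\zeta_2^2)}\bra kD^\dagger(v_2)e^{(\zeta_1+i\zeta_2)\hat a^\dagger}e^{-(\zeta_1-i\zeta_2)\hat a}D(v_1)\ket j,
\end{equation}
which is entire in $(\zeta_1,\zeta_2)$. The estimate $\|e^{z\hat a}D(v)\ket j\|\le e^{|z|(\sqrt j+|v|)}$ gives $|F|\le e^{O(L)}$ for complex $|\zeta_i|\le\Omega+3$. By Cauchy's estimate, $|\partial_i^nF|\le n!\,e^{O(L)}$ on the disc.

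\emph{Fourier series.} We use a standard cutoff~\cite{Hormander}. Let $\varphi$ be the indicator of $|\zeta|\le\Omega+1$, convolved $M$ times with the uniform density on $[-\frac1{2M},\frac1{2M}]^2$. Then $0\le\varphi\le1$, $\varphi=1$ for $|\zeta|\le\Omega$, and $\varphi$ is supported in $|\zeta|<\Omega+2$. Placing each derivative on a different factor gives $|\partial_i^n\varphi|\le(2M)^n$ for $n\le M$. By the Leibniz rule, $|\partial_i^M(\varphi F)|\le(3M)^Me^{O(L)}$, with the implied constant independent of $M$.

Expand $\varphi F$ on the square $|\zeta_i|\le\Omega+2$ as $\sum_vc_ve^{\zeta v^*-\zeta^*v}$. Here $v$ runs over the square lattice of spacing $\pi/(2\Omega+4)$. Each coefficient satisfies $|c_v|\le\sup|\varphi F|\le e^{\vartheta L+O(\sqrt L)}$. Integrating by parts $M$ times also gives
\begin{equation}
|c_v|\le e^{O(L)}\Big(\frac{3M}{2|v|_\infty}\Big)^M .
\end{equation}
Take $M$ to be a sufficiently large multiple of $L$. The coefficients with $|v|_\infty>3M$ then have absolute sum at most $e^{-L}$. The remaining $O(L^3)$ points form $\mathcal S$.

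\emph{Error.} Let $\mathcal E=X-\sum_{v\in\mathcal S}c_v\rho(v,\bar n)$. For $|\zeta|\le\Omega$ we have $|\chi_{\mathcal E}|\le e^{-L}$. For $|\zeta|>\Omega$, periodicity of the series gives
\begin{equation}
|\chi_{\mathcal E}|\le|\chi_X|+e^{\vartheta L+O(\sqrt L)-(\bar n+1/2)|\zeta|^2}.
\end{equation}
Equation~\eqref{eq:decay}, the choice of $\Omega$ and the identity $\|\mathcal E\|_2^2=\pi^{-1}\int|\chi_{\mathcal E}|^2d^2\zeta$ yield $\|\mathcal E\|_2\le e^{-L+O(\sqrt L)}$.

Let $P_>$ project onto photon numbers at least $n_0=\lceil L^3\rceil$. Then $\|\mathcal E\|_1\le2\sqrt{n_0}\,\|\mathcal E\|_2+\|P_>\mathcal EP_>\|_1$. For fixed $y\in(\bar n/(1+\bar n),1)$, we have $\Tr y^{-\hat n}\rho(v,\bar n)=e^{O(1+|v|^2)}$. Markov's inequality gives $\Tr P_>\rho(v,\bar n)\le y^{n_0}e^{O(L^2)}$ on $\mathcal S$. A bound of the same form holds for $\|P_>XP_>\|_1$, because $\ket j\bra j\le2^{j+1}\rho(0,1)$. Hence $\|P_>\mathcal EP_>\|_1=O(e^{-L})$, which completes the proof.

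\subsection{Proof of Lemma 2}

We combine the tangent bound of Ref.~\cite{Winick} with a projection as in Ref.~\cite{Upadhyaya}. Choose the Kraus operators
\begin{equation}
K_z=\ket z\bra z_a\ \ ({\rm D}),\qquad K_z=\sqrt{\Pi_z(0)}\,D(\beta)\ \ ({\rm R}),\qquad K_{zc}=\sqrt{\Pi_c(0)/2}\,D(z\beta)\ \ ({\rm S}),
\end{equation}
where the first acts on Alice's sign register. Let $U=\sum_{z,c}\ket{z,c}\otimes K_{zc}$, and let $\varrho_\Lambda$ be $U\rho_\Lambda U^\dagger$ dephased in $c$. Let $\Delta$ dephase $z$, and write $S(\cdot\|\cdot)$ for the relative entropy. Then~\cite{Coles,Winick}
\begin{equation}\label{eq:relative}
H_\Lambda=g(\varrho_\Lambda),\qquad g(X):=S(X\|\Delta X).
\end{equation}
The identity holds for each $c$ separately. It extends to infinite dimension by continuity, since $g(X)$ is the Holevo quantity of $X$ and its image under a phase flip on $z$.

Let $P$ project onto $j<d_{\rm A}$ in Alice's register and onto fewer than $d_{\rm B}$ photons in Bob's mode. It commutes with both dephasings. In $\varrho_{\Lambda_0}$, the index $j$ is geometrically distributed. Bob's photon statistics are those of a mixture of displaced thermal states with $\nB$ thermal photons, so $y^{-\hat n}$ has finite mean. We can thus take $d_{\rm A}=O(L)$ and $d_{\rm B}=L/\ln(1/y)+O(1)$ with $t:=\Tr(1-P)\varrho_{\Lambda_0}\le e^{-L}$. Define
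\begin{equation}
X_0=P\varrho_{\Lambda_0}P,\qquad\sigma=X_0+e^{-L}\frac P{\Tr P},\qquad\tilde W=\log\sigma-\log\Delta\sigma,\qquad W=U^\dagger\tilde WU,
\end{equation}
with $\tilde W=0$ outside the range of $P$. On that range, the spectra of $\sigma$ and $\Delta\sigma$ lie in $[e^{-L}/\Tr P,2]$, so $\|\tilde W\|=O(L)$. Since $\Pi_{\rm on}(0)$ and $\Pi_{\rm off}(0)$ are diagonal in the Fock basis, $W$ has the stated form.

For any $\Lambda$, put $X=P\varrho_\Lambda P$. Data processing under the pinching $\{P,1-P\}$, together with $g\ge0$, gives $g(\varrho_\Lambda)\ge g(X)$. Data processing under $\Delta$ gives
\begin{equation}\label{eq:slack}
g(X)-\Tr\tilde WX=S(X\|\sigma)-S(\Delta X\|\Delta\sigma)\ge0 .
\end{equation}
As $\tilde W$ is block diagonal in $c$, we have $\Tr\tilde WX=\Tr W\rho_\Lambda$. This proves the first inequality in Eq.~\eqref{eq:tangent}.

At $\Lambda_0$ we have $S(X_0\|\sigma)\le0$, because $X_0\le\sigma$. Klein's inequality gives $S(\Delta X_0\|\Delta\sigma)\ge-e^{-L}\log e$. The difference in Eq.~\eqref{eq:slack} is thus at most $e^{-L}\log e$. Finally, $g(\varrho_{\Lambda_0})=S(\Delta\varrho_{\Lambda_0})-S(\varrho_{\Lambda_0})$, and both entropies are finite. The pinching does not lower the first and raises the second by at most $h(t)$. The complementary block contributes at most $t$ to $g$. Hence $H_{\Lambda_0}\le g(X_0)+t+h(t)$, and the second inequality follows.

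\section{Security with two states}\label{app:two}

\subsection{Achievability}

Let $w_1,w_2,\dots$ be dense in $\mathbb C$. Let $\mathcal C_n$ be the set of channels with $|P_\Lambda(\pm\alpha,w_i)-P_{\Lambda_0}(\pm\alpha,w_i)|<1/n$ for all $i\le n$. We first show that $\lim_n\inf_{\mathcal C_n}H_\Lambda\ge H^{(2)}$.

Take any sequence $\Lambda_n\in\mathcal C_n$. The operators $\Pi_{\rm off}(w)$ are compact, so every weak$^*$ limit point of $\Lambda_n(\rho(\pm\alpha,\nA))$ has the honest no-click probabilities at all $w_i$, and by continuity at all $w$. Their Fourier transform in $w$ is the characteristic function times a nonvanishing Gaussian. The limit point is therefore the honest output. It has unit trace, so convergence holds in trace norm.

Both marginals of $\rho_{\Lambda_n}$ now converge, so every subsequence has a further subsequence that converges in trace norm. The limit has Alice's marginal, and hence equals $\rho_\Lambda$ for a channel with the honest outputs. Continuity of the entropy proves the claim.

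Given $\delta>0$, choose $n$ with $H_\Lambda\ge H^{(2)}-\delta$ on $\mathcal C_n$, and let $\SB=\{w_1,\dots,w_n\}$. The convex set $\{(P_\Lambda,t):t\ge H_\Lambda\}\subset\mathbb R^{2n+1}$ is disjoint from the open convex set $\{\|P-P_{\Lambda_0}\|_\infty<1/n,\ t<H^{(2)}-\delta\}$. A separating hyperplane cannot be vertical, since the first set has points above $P_{\Lambda_0}$. It is the graph of an affine function $J$ that is sound and satisfies $J_{\Lambda_0}\ge H^{(2)}-\delta$. This proves Result 4(a).

\subsection{A Gaussian attack with the honest outputs}

The attack exploits the unknown gain of the unmodulated quadrature, a freedom familiar from unidimensional CV-QKD~\cite{Usenko}. Use $\hat x=\hat a+\hat a^\dagger$, so that the vacuum variance is one, and let $V_{\rm A,B}=1+2\bar n_{\rm A,B}$.

For $0<\kappa\le1$, Eve squeezes the signal as $(\hat x,\hat p)\to(\hat x/\sqrt\kappa,\sqrt\kappa\,\hat p)$. She then mixes it at transmittance $T=\kappa\eta$ with a centered Gaussian ancilla $(\hat x_0,\hat p_0)$:
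\begin{equation}
\hat x_{\rm B}=\sqrt\eta\,\hat x+\sqrt{1-T}\,\hat x_0,\qquad\hat p_{\rm B}=\kappa\sqrt\eta\,\hat p+\sqrt{1-T}\,\hat p_0 .
\end{equation}
The ancilla variances are $N_x/(1-T)$ and $N_p/(1-T)$, where $N_x=V_{\rm B}-\eta V_{\rm A}$ and $N_p=V_{\rm B}-\kappa^2\eta V_{\rm A}$. Bob then receives exactly $\rho(\pm\sqrt\eta\,\alpha,\nB)$. The ancilla exists if
\begin{equation}\label{eq:physical}
1+2\bar n_2:=\frac{\sqrt{N_xN_p}}{1-T}\ge1 .
\end{equation}
It is a squeezed arm of a two-mode squeezed vacuum. Eve keeps the other arm, mode 2, which is thermal with $\bar n_2$ photons. The choice $\kappa=1$ is the entangling cloner.

Put $\tilde\gamma=\gamma/(1+\gamma\nB)$ and $u=2\tilde\gamma\beta\sqrt\eta\,\alpha$. The no-click probability given $a$ is $p_a=e^{-\nu-\tilde\gamma(\beta+a\sqrt\eta\alpha)^2}/(1+\gamma\nB)$. With $\bar p=\mathbb Ep_a$, we have $\mathbb E[ap_a]=-\bar p\tanh u$. Let $t_b=\mathbb E[a|b]$ and $\mathcal T=\mathbb Et_b^2>0$. The power series of the binary entropy gives, in nats,
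\begin{equation}\label{eq:IAB}
I(a;b)\le\tfrac12\mathcal T\big[1+(2\ln2-1)\max_bt_b^2\big]\le\mathcal T\ln2 .
\end{equation}

Let $Y$ be an $x$ quadrature held by Eve. Given $a$, let it have mean $a\mu$ and covariance $c$ with $\hat x_{\rm B}$. Gaussian integration by parts in the Wigner representation gives
\begin{equation}
\mathbb E\big[(Y-a\mu)1_{\rm off}\,\big|\,a\big]=c\,\frac{\partial p_a}{\partial\langle\hat x_{\rm B}\rangle}=-c\tilde\gamma(\beta+a\sqrt\eta\,\alpha)p_a .
\end{equation}
Averaging over $a$, and using $\mathbb EY=\mathbb Ea=0$ and $\coth u\ge1/u$, we obtain
\begin{equation}\label{eq:regression}
\mathbb E[Y|b]=t_b(\mu+cG),\qquad G=\tilde\gamma(\beta\coth u-\sqrt\eta\,\alpha)\ge\frac{1-2\gamma\eta\alpha^2}{2\sqrt\eta\,\alpha}.
\end{equation}

\emph{Result 4(b).} Expanding Eq.~\eqref{eq:physical} gives $\bar n_2=\eta m_*+O(\eta^2)$. Here $m_*=\xi/2+\nA^2/(1+2\nA)$ for $\kappa=1/V_{\rm A}$, and $m_*=\xi/2$ for $\kappa=1$. If $m_*>0$, the attack exists for small $\eta$. For $Y=\hat x_2$ we have $\mu=0$ and
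\begin{equation}
c^2=\frac{4\bar n_2(\bar n_2+1)N_x}{1+2\bar n_2}=4\eta m_*+O(\eta^2).
\end{equation}
For any state $\sigma$, displacing it to zero mean lowers $S(\sigma\|\rho(0,\bar n_2))$ by $|\langle\hat a\rangle_\sigma|^2\ln(1+1/\bar n_2)$ nats. The relative entropy is therefore at least this large. Apply this to the states of mode 2 given $b$, with $|\langle\hat a\rangle|^2\ge\langle\hat x\rangle^2/4$:
\begin{equation}
\chi(b;E)\ge\tfrac14c^2G^2\,\mathcal T\ln(1+1/\bar n_2)\ge\frac{m_*}{8\alpha^2}\,\mathcal T\ln\frac1\eta .
\end{equation}
The last step holds for small $\eta$, uniformly in $\beta,\gamma,\nu$. As $\eta\to0$, this exceeds the bound~\eqref{eq:IAB}. The two choices of $\kappa$ give the two claims.

\emph{Result 4(c).} For $\xi=0$ and $\kappa<1$, Eq.~\eqref{eq:physical} is equivalent to $\kappa\ge2/[1+2(1-\eta)\nA]-1$. In the stated range, $\kappa=0.55$ is allowed. Eve homodynes her beam-splitter output. After rescaling, she obtains $Y=\hat x-\kappa\sqrt{\eta/(1-T)}\,\hat x_0$. It has $\mu=2\alpha$ and $c\ge\sqrt\eta(V_{\rm A}-\kappa)$, and its variance given $a$ is $V_Y\le V_{\rm A}+\kappa^2\eta/(1-\eta)\le V_{\rm A}+0.004$.

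We have $\mathbb Ee^{yY}\le e^{(4\alpha^2+V_Y)y^2/2}$ for all real $y$. The variational formula for relative entropy thus gives $I(Y;b)\ge\mathbb E\big[\mathbb E[Y|b]^2\big]/[2(4\alpha^2+V_Y)]$. Put $B=0.983(V_{\rm A}-\kappa)$, so that $cG\ge B/(2\alpha)$ by Eq.~\eqref{eq:regression}. For $1.3\le V_{\rm A}\le1.4$ we have $B\ge0.737$ and $2B-V_Y\ge0.17$. With $\alpha\le1$, it follows that
\begin{equation}
I(Y;b)\ge\frac{\mathcal T}2\Big[1+\frac{2B-V_Y+B^2/4\alpha^2}{4\alpha^2+V_Y}\Big]\ge1.05\,\frac{\mathcal T}2 .
\end{equation}
In the same range, $\tilde\gamma\ge0.848$, $u\le0.136$ and $\bar p\le e^{-\tilde\gamma\beta^2}\cosh u\le0.67$. Since $t_{\rm off}=-\tanh u$ and $t_{\rm on}=\bar p\tanh u/(1-\bar p)$, we have $|t_b|\le0.28$. Equation~\eqref{eq:IAB} gives $I(a;b)\le1.04\,\mathcal T/2<I(Y;b)\le\chi(b;E)$.

\end{document}
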